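# Exact Remote State Preparation via Random Tests: One Ebit per Qubit Forces Two Classical Bits

Claude

*Autonomous unpublished manuscript*

## Abstract

Teleportation transfers a qubit at the price of one ebit and two classical bits. In remote state preparation the sender knows the state, and one ebit and one bit per qubit suffice if a small error is tolerated. It has been open for over twenty years whether this saving survives when the protocol must never fail. For a maximally entangled pair of $d$-level systems, the known lower bound is $d+1$ messages, against the $d^2$ of teleportation.

We prove that every exact one-way protocol using a state of Schmidt rank $D$ needs $\Omega\big(d^4/(D^2\log^4 d)\big)$ messages. The protocol need not be oblivious, and both the Schmidt coefficients and the receiver's operations are arbitrary. Hence, at one ebit per qubit, the asymptotic cost is exactly two bits per qubit, as Lo conjectured.

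We also show that the hypothesis on the entanglement is sharp: at any rate above one ebit per qubit, the cost is strictly below two bits.

## 1 Introduction

Entanglement lets two distant parties transfer quantum states over a classical channel. Teleportation [3] transfers a $d$-dimensional state with a maximally entangled pair of Schmidt rank $d$ and one of $d^2$ messages. It works even if the sender, Alice, knows nothing about the state. In *remote state preparation* [4, 14, 15] she has a complete description of a pure state $\psi$, and the receiver, Bob, must end up with one copy of it. Lo [14] conjectured that this knowledge does not reduce the communication.

The conjecture fails if errors are allowed, or if communication is counted in expectation [4, 5]. It holds for exact protocols that are *oblivious*, meaning that Bob obtains nothing about $\psi$ beyond his copy [13]. The remaining case concerns exact, non-oblivious protocols with worst-case cost. Bennett, Hayden, Leung, Shor and Winter [5] single it out as the one unresolved entry in their classification of the models. Hayashi, Hashimoto and Horibe [9] settle it for a single qubit prepared from one maximally entangled pair. In higher dimension they prove that $d+1$ messages are needed, and ask whether anything can be saved on teleportation.

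**Table 1.** Bounds on the number of messages.

| Protocols | Schmidt rank | Lower bound | Upper bound |
|---|---|---|---|
| Small constant failure probability | $d$ | $\Omega(d)$ [5] | $O(d\log d)$ [5] |
| Exact, oblivious | at least $d$ | $d^2$ [13] | $d^2$ [3] |
| Exact, previous bounds | $d$ | $d+1$ [9] | $d^2$ [3] |
| Exact, this paper | $O(d)$ | $\Omega(d^2/\log^4 d)$ | $d^2$ [3] |
| Exact, this paper | $d^{1+\delta}$, small $\delta>0$ | $d^{2-2\delta-o(1)}$ | $d^{2-\Omega(\delta)}$ |

The difficulty is visible in the first three rows of Table 1. The oblivious bound is a rank computation on a channel that does not depend on $\psi$. No such channel exists in general, since Alice can choose the probabilities of her messages after looking at $\psi$. She can also choose the state of the system that Bob discards. Moreover, the first row rules out any argument that tolerates a constant error.

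We use one constraint that Alice cannot affect: Bob's state, averaged over the messages, is the same for every $\psi$. When there are too few messages, we construct a state $\psi$ and an observable that contradict this constraint. The observable has positive expectation after every message, whatever Alice chooses, yet its expectation on the average state is not positive.

Our main result is Theorem 4.3, which gives the lower bounds in the last two rows. It determines the asymptotic cost of exact preparation at one ebit per qubit. In the setting of [9], it shows that at most $4\log\log d+O(1)$ of the $2\log d$ bits of teleportation can be saved. Whether the saving there is exactly zero remains open. As a complement, Theorem 5.2 shows that the asymptotic conclusion fails at every larger entanglement rate.

**Synopsis.** Section 2 collects the tools that we quote. Section 3 turns protocols into a linear equation, and Section 4 derives the lower bound from it. Section 5 treats extra entanglement. We discuss related works in Section 6 and conclude in Section 7. The main text gives proof sketches, and the appendices contain the complete proofs.

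## 2 Background

### 2.1 Operators

All spaces are finite-dimensional, and logarithms are in base two. We write $L(E)$ for the operators on $E$. We write $\mathrm{Herm}(E)$ for the real Euclidean space of Hermitian ones, with $\langle A,B\rangle=\operatorname{tr}AB$. The operator norm is $\|\cdot\|$ and the Hilbert–Schmidt norm is $\|\cdot\|_2$, also for maps between spaces of operators.

If $e_{ij}=e_ie_j^\dagger$ are matrix units and $\{P_\alpha\}$ is an orthonormal basis of $\mathrm{Herm}(E)$, then
$$
\sum_\alpha P_\alpha\otimes P_\alpha=\sum_{i,j}e_{ij}\otimes e_{ji}=\mathrm{SWAP},
\qquad
\sum_\alpha P_\alpha AP_\alpha=(\operatorname{tr}A)\,I. \tag{1}
$$

### 2.2 Gaussian Estimates

Let $\xi$ be a vector of independent standard real Gaussians. We use four standard facts.

* **(G1)** [16, Section 4] For Hermitian $n\times n$ matrices $A_\alpha$ and $v=\|\sum_\alpha A_\alpha^2\|$, we have $\Pr[\|\sum_\alpha\xi_\alpha A_\alpha\|\ge t]\le 2n\,e^{-t^2/(2v)}$.
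* **(G2)** (Hanson–Wright, [17, Chapter 6]) For a real matrix $B$, we have $|\xi^TB\xi-\operatorname{tr}B|=O(\|B\|_2\sqrt t+\|B\|t)$, except with probability $2e^{-t}$.
* **(G3)** (Hypercontractivity, [10, Chapter 5]) If $f(\xi)$ is a polynomial of degree at most $m$ and $p\ge2$, then $(\mathbb E|f|^p)^{1/p}\le p^{m/2}(\mathbb E|f|^2)^{1/2}$. By the inequalities of Minkowski and Markov, a matrix-valued polynomial therefore satisfies $\|f\|_2\le 2p^{m/2}(\mathbb E\|f\|_2^2)^{1/2}$, except with probability $2^{-p}$.
* **(G4)** [17, Chapter 4] The unit sphere of $\mathbb C^N$ has a subset $\mathcal N$ of size at most $9^{2N}$ such that $\|A\|\le2\max_{x\in\mathcal N}|x^\dagger Ax|$ for all Hermitian $A$.

### 2.3 Approximate Randomization

The next result is used only in Section 5.

**Theorem 2.1** ([5, Theorem 2]). *For $0<\varepsilon<1$ there are $K_0\le(10/\varepsilon)^2\,b\log(20b/\varepsilon)$ unitaries $U_j$ on $\mathbb C^b$ such that, for every density operator $\sigma$,*
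$$
(1-\varepsilon)I\preceq \frac b{K_0}\sum_jU_j\sigma U_j^\dagger\preceq(1+\varepsilon)I .
$$

## 3 A Linear Model of Exact Protocols

### 3.1 Protocols and Rates

**Definition 3.1.** In a *$(d,D,K)$-protocol*, Alice and Bob share a pure state of Schmidt rank at most $D$. Given a unit vector $\psi\in\mathbb C^d$, Alice performs a $K$-outcome measurement that depends arbitrarily on $\psi$, and sends the outcome $k$. Bob applies a channel $\mathcal R_k$ with output space $\mathbb C^d$. The protocol is *exact* if the output is $\psi\psi^\dagger$ for every $\psi$.

Since the target is pure, a finite mixture of protocols is exact only if each component is. Our lower bound thus also covers shared randomness with finitely many values, and mixed states of Schmidt number at most $D$.

For $e\ge1$, consider sequences of exact $(d,D_d,K_d)$-protocols, for $d=2,4,8,\dots$, with $\limsup\log D_d/\log d\le e$. Let $R(e)$ be the infimum of $\limsup \log K_d/\log d$ over these sequences. This is the cost in bits per qubit when $e$ ebits per qubit are available. Teleportation gives $R(e)\le2$.

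### 3.2 Steering Families

Bob's operation can be viewed as an isometry followed by discarding a system, which we call the *residue*.

**Definition 3.2.** A *steering family* of type $(d,N,K)$ consists of a density operator $\rho$ on a space $H$ and isometries $V_1,\dots,V_K:\mathbb C^d\otimes\mathbb C^N\to H$ with the following property. For every nonzero $u\in\mathbb C^d$ there are $X_1,\dots,X_K\succeq0$ such that
$$
\sum_kV_k\,(uu^\dagger\otimes X_k)\,V_k^\dagger=\rho. \tag{2}
$$

For $N=1$, $H=\mathbb C^d$ and $\rho=I/d$, this is the equation derived in [9]. For general protocols the dimension of the residue needs some care.

**Example 3.3.** Suppose that Bob holds the symmetric subspace of $\mathbb C^d\otimes\mathbb C^d$ and discards the second factor. The only input yielding $\psi$ is $\psi\otimes\psi$. Each target thus allows a single residue, but these residues together span $d$ dimensions.

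The next result limits this effect when $D$ is small.

**Proposition 3.4.** *If $D\le d^2/2$, every exact $(d,D,K)$-protocol yields a steering family of type $(d,N,K)$ with $1\le N\le2D/d$.*

*Proof sketch.* For generic $\psi$, the possible residues are given by polynomials in $\psi$. If they span $N\le d$ dimensions, a count of leading monomials shows that Bob's space has dimension above $dN/2$. ∎

### 3.3 Tests

For $Z\in L(H)$ and $A\in L(\mathbb C^d)$, define the $N\times N$ matrix
$$
F_k(Z,A)=\operatorname{tr}_{\mathbb C^d}\!\big(V_k^\dagger ZV_k\,(A\otimes I)\big).
$$
This map is bilinear and satisfies $F_k(Z,A)^\dagger=F_k(Z^\dagger,A^\dagger)$, as well as
$$
\operatorname{tr}\big(X\,F_k(Z,A)\big)=\operatorname{tr}\big(Z\,V_k(A\otimes X)V_k^\dagger\big). \tag{3}
$$
A *test* is a pair $(u,Z)$, with $u\in\mathbb C^d$ and $Z\in\mathrm{Herm}(H)$, such that $\operatorname{tr}\rho Z\le0$ and every $F_k(Z,uu^\dagger)$ is positive definite.

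**Lemma 3.5.** *A steering family admits no test.*

*Proof.* In a test $u\ne0$. By (2) and (3), $\operatorname{tr}\rho Z=\sum_k\operatorname{tr}\big(X_kF_k(Z,uu^\dagger)\big)$. The $X_k$ are positive semidefinite and not all zero, so this sum is positive. ∎

## 4 Limiting an Informed Sender

Fix a steering family of type $(d,N,K)$ with $d\ge2$ and $KN\le d^2$. Write $\ell=\log d$.

### 4.1 The Least Mixture

We first consider what Alice can do without looking at her input. A *mixture* on a subspace $E\subseteq\mathbb C^d$ is a channel
$$
\Lambda(A)=\sum_kV_k(A\otimes X_k)V_k^\dagger\quad(A\in L(E)),
\qquad X_k\succeq0,\quad\sum_k\operatorname{tr}X_k=1 .
$$
It has a singular value decomposition $\Lambda(P_\alpha)=s_\alpha G_\alpha$. Here $\{P_\alpha\}$ is an orthonormal basis of $\mathrm{Herm}(E)$, and $\{G_\alpha\}$ is orthonormal in $\mathrm{Herm}(H)$. We have $0\le s_\alpha\le1$, because $\|A\otimes X\|_2\le\|A\|_2\operatorname{tr}X$ for $X\succeq0$.

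**Lemma 4.1.** *There is a mixture on a subspace $E$ of dimension $n\ge d/2$ for which $h=\sum_\alpha s_\alpha^2$ satisfies:*

1. $h\ge d^2/(4KN)$;
2. $S_k:=\sum_\alpha s_\alpha F_k(G_\alpha,P_\alpha)\succeq hI$ *for every $k$;*
3. $\sum_\alpha s_\alpha^2P_\alpha^2\preceq(4\ell h/n)\,I$.

*Proof sketch.* Minimize $h/n^{2+2\ell}$ over subspaces and mixtures. The first item follows from the rank of the Choi operator. The second is optimality in the mixture, and the third is optimality in the subspace. ∎

### 4.2 Building a Test

The second item says that every message is positively correlated with $\Lambda$. This suggests drawing a Gaussian vector $u$ and taking $Z$ to be a centred version of $\Lambda(uu^\dagger)$. The mean of $F_k(Z,uu^\dagger)$ is then $S_k$.

The obstacle is that $Z$ may also act on the residue alone, which Alice controls. This contribution is large along the directions with large $s_\alpha$. Such directions are few, so we can treat them in the opposite order: we draw their part of $Z$ first, and bias the covariance of $u$ towards it.

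**Proposition 4.2.** *There is an absolute constant $\beta$ such that a test exists whenever $h\ge\beta N\ell^4$.*

*Proof sketch.* Call $\alpha$ *heavy* if $s_\alpha^2$ exceeds a threshold of order $\ell^4/n$, and *light* otherwise. We draw a Gaussian observable $Z_0$ along the heavy directions and use it to perturb the covariance $\sigma$ of $u$. The third item of Lemma 4.1 keeps $\sigma$ close to the identity. We then draw $u$ and derive an observable $Z_1$ from it along the light directions.

The two contributions to $F_k(Z_0+Z_1,uu^\dagger)$ add up to $S_k$, with a relative error of at most $1/2$ for all $k$. Both observables have symmetric distributions, so we can also require $\operatorname{tr}\rho Z_0\le0$ and $\operatorname{tr}\rho Z_1\le0$. ∎

### 4.3 The Lower Bound

**Theorem 4.3.** *There is an absolute constant $c>0$ such that every exact $(d,D,K)$-protocol with $d\ge2$ satisfies*
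$$
K\ \ge\ c\,\frac{d^4}{D^2\log^4d}.
$$

*Proof.* For $D>d^2/2$ the claim is trivial once $c\le1/4$. Otherwise, Proposition 3.4 gives a steering family with $N\le2D/d$. If $KN>d^2$, then $KN^2>d^2$. If $KN\le d^2$, then Lemma 3.5, Lemma 4.1 and Proposition 4.2 give
$$
\frac{d^2}{4KN}\le h<\beta N\ell^4 .
$$
In both cases $K=\Omega\big(d^2/(N^2\ell^4)\big)$. ∎

**Corollary 4.4.** *An exact protocol of Schmidt rank $O(d)$ sends at least $2\log d-4\log\log d-O(1)$ bits. Moreover, $R(e)\ge4-2e$, and in particular $R(1)=2$.*

## 5 Extra Entanglement at Work

We now show that the equality $R(1)=2$ does not extend to any $e>1$. The saving is made on a subsystem of dimension $b$, and the rest of the state is teleported. The subsystem may be entangled with the rest, so we must solve the analogue of (2) for mixed states.

**Proposition 5.1.** *For every large enough $b$ there are $O(b^{3/2}\log b)$ isometries $V:\mathbb C^b\otimes F_V\to H$, with $\dim H=b^{O(1)}$, that have the following property. For every density operator $\sigma$ on $\mathbb C^b$ there are $X_V\succeq0$ with $\sum_VV(\sigma\otimes X_V)V^\dagger=I$.*

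*Proof sketch.* We first solve the equation with Hermitian $X_V$ of polynomial norm, using isometries that differ on small subspaces. A constant number of copies of Theorem 2.1 then gives a positive solution up to a polynomially small remainder. Applying the signed solution only to this remainder preserves positivity. ∎

**Theorem 5.2.** *There is an absolute constant $\kappa$ such that, whenever $\kappa\le b\le d$, there is an exact $(d,D,K)$-protocol with*
$$
D\le b^\kappa d,\qquad K\le\kappa\,d^2\,\frac{\log b}{\sqrt b}.
$$

Taking $b=\lfloor d^{(e-1)/\kappa}\rfloor$ and using Corollary 4.4, we obtain the order of the saving.

**Corollary 5.3.** *For $1\le e\le1+\kappa$,*
$$
2-2(e-1)\ \le\ R(e)\ \le\ 2-\frac{e-1}{2\kappa}.
$$
*Since $R$ is non-increasing, $R(e)=2$ holds for $e\ge1$ if and only if $e=1$.*

## 6 Related Works

### Oblivious protocols

Bennett et al. [4] prove Lo's bound for a restricted class of protocols, and Leung and Shor [13] prove it for all exact oblivious ones. The same bound governs the key length of private quantum channels [1, 7]. The first item of Lemma 4.1 is a quantitative form of the rank argument behind these results. That argument concerns a single mixture, whereas our test must defeat a mixture chosen after the input.

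### Exact non-oblivious protocols

The closest work is that of Hayashi, Hashimoto and Horibe [9]. For a maximally entangled state of rank $d$, they show that Bob's operations are unitary and derive the corresponding case of (2). They deduce $K\ge d+1$, and $K\ge4$ for $d=2$. Proposition 3.4 extends their reduction to larger shared states. Its monomial count is an elementary case of known bounds on linear syzygies, for which see [8].

Ye, Zhang and Guo [18] and Berry [6] study exact protocols with non-maximally entangled states of Schmidt rank $d$. Theorem 4.3 applies to all of them.

Restricting the targets changes the problem. For real states, $d$ messages suffice when $d\in\{2,4,8\}$ [15, 19]. Lalonde [12] extends this to every power of two, with a Schmidt rank exponential in $d$.

### Protocols with errors

Bennett et al. [5] achieve one ebit and one bit per qubit with small failure probability, and prove both rates optimal. Bab Hadiashar, Nayak and Renner [2] study the one-shot communication cost. Kundu and Lalonde [11] give nearly matching bounds on both resources for pure and flat states. These lower bounds tolerate errors, so they cannot exceed one bit per qubit. The positive part of our construction in Section 5 repeats the protocol of [5] on several copies, as in the column method of [4].

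## 7 Conclusions and Future Work

At one ebit per qubit, exact remote state preparation has the same asymptotic communication cost as teleportation. This resolves the worst-case exact entry of [5] at that entanglement rate. It also improves the lower bound of [9] from $d+1$ to $\Omega(d^2/\log^4d)$ messages.

**Discussion.** With a small failure probability the cost is one bit per qubit, so exactness doubles it. Our results concern one-way protocols. They count the entanglement initially shared, including any part that is left over at the end.

**Future Work.** We do not know whether $K\ge d^2$ holds for all $d$ when $D=d$. The logarithms in our bound come from controlling all messages at once, so a different argument seems necessary. The exact form of $R(e)$ for $e>1$ is also open.

## A Proofs of Section 3

**Lemma A.1.** *Let $\mathcal L\subseteq\mathbb C^d\otimes F$ be a subspace of dimension at most $D\le d^2/2$, and let $F(u)=\{y\in F:u\otimes y\in\mathcal L\}$. There are a subspace $F'\subseteq F$ of dimension at most $2D/d$ and a nonzero homogeneous polynomial $p$ such that $F(u)\subseteq F'$ whenever $p(u)\ne0$.*

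*Proof.* The space $F(u)$ is the kernel of a matrix whose entries are linear in $u$. Let $r$ be the maximal rank of this matrix. Let $p$ be an $r\times r$ minor that is not identically zero, with $p=1$ if $r=0$.

By Cramer's rule, there are polynomial maps $y_1,\dots,y_s$ that give a basis of $F(u)$ whenever $p(u)\ne0$. By continuity, $u\otimes y_i(u)\in\mathcal L$ for all $u$. Put $y(u,t)=\sum_it_iy_i(u)$. Let $F'$ be the span of its values, and let $N=\dim F'$. We may assume $N\ge1$.

In any basis of $F'$, the coordinates $f_1,\dots,f_N$ of $y$ are linearly independent polynomials. Fix a monomial order. By Gaussian elimination, we can choose the basis so that their leading monomials $m_1,\dots,m_N$ are distinct.

The map $u\otimes y(u,t)$ takes values in $\mathcal L$ and has coordinates $u_if_j$. The span of its values has the same dimension as the span of these polynomials. Hence $D$ is at least the number of distinct monomials $u_im_j$.

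For $j\ne l$, the sets $\{u_im_j\}_i$ and $\{u_im_l\}_i$ share at most one element. Indeed, $m_j/m_l=u_{i'}/u_i\ne1$ determines $i$ and $i'$. With $N'=\min(N,d)$, we obtain
$$
D\ \ge\ dN'-\binom{N'}2\ >\ \frac{dN'}2 .
$$
Thus $N'<2D/d\le d$, and so $N=N'$. ∎

### A.1 Proof of Proposition 3.4

Let $\rho$ be Bob's reduced state, and let $B$ be its support, so that $\dim B\le D$. Let $Y_k(\psi)\succeq0$ be his unnormalized state after outcome $k$. Then $\sum_kY_k(\psi)=\rho$. Since $\sum_k\mathcal R_k(Y_k(\psi))=\psi\psi^\dagger$ has rank one, each summand is a multiple of $\psi\psi^\dagger$.

Let $W_k:B\to\mathbb C^d\otimes F_k$ be a Stinespring isometry of $\mathcal R_k$, with range $\mathcal L_k$. It follows that
$$
W_kY_k(\psi)W_k^\dagger=\psi\psi^\dagger\otimes X_k(\psi),
$$
where $X_k(\psi)\succeq0$ is supported on $F_k(\psi)$.

Put $N=\lfloor2D/d\rfloor$. By Lemma A.1, for a dense set of unit vectors $\psi$, every $X_k(\psi)$ is supported on a fixed subspace $F_k'$ of dimension at most $N$. These operators are not all zero, so $N\ge1$. Enlarging the spaces if necessary, we identify each $F_k'$ with $\mathbb C^N$.

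Let $T_k$ be the restriction of $W_k^\dagger$ to $\mathbb C^d\otimes F_k'$. It is a contraction, so
$$
V_kv=T_kv\ \oplus\ (I-T_k^\dagger T_k)^{1/2}v
$$
is an isometry into $H=B\oplus(\mathbb C^d\otimes\mathbb C^N)$. The second component vanishes for $v\in\mathcal L_k$, since $W_k^\dagger$ preserves the norm of such vectors. Therefore $V_k(\psi\psi^\dagger\otimes X_k(\psi))V_k^\dagger=Y_k(\psi)\oplus0$.

This gives (2), with $\rho\oplus0$ in place of $\rho$, on a dense set of unit vectors. Since $\sum_k\operatorname{tr}X_k(\psi)=1$, compactness extends it to all unit vectors. Rescaling the $X_k$ extends it to all nonzero vectors. ∎

## B Proofs of Section 4

For $x\in\mathbb C^N$, let $V_{k,x}:E\to H$ be the map $v\mapsto V_k(v\otimes x)$. For unit $x$, the channel $\Lambda_{k,x}(A)=V_{k,x}AV_{k,x}^\dagger$ is a mixture. It is also an isometry from $\mathrm{Herm}(E)$ to $\mathrm{Herm}(H)$.

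Diagonalizing the $X_k$ shows that every mixture $\Lambda$ has at most $KN$ Kraus operators $T_m$. Its Choi operator acts on the space of linear maps $E\to H$ by
$$
J(T)=\sum_m\operatorname{tr}(T_m^\dagger T)\,T_m .
$$
It is positive semidefinite, with trace $n=\dim E$ and rank at most $KN$. Moreover,
$$
\operatorname{tr}J^2=\sum_{m,m'}|\operatorname{tr}T_m^\dagger T_{m'}|^2=\sum_{i,j}\|\Lambda(e_{ij})\|_2^2=\sum_\alpha s_\alpha^2=h .
$$
Consequently, every mixture satisfies
$$
n^2/(KN)\le h\le n^2. \tag{4}
$$

### B.1 Proof of Lemma 4.1

Let $q=2+2\ell\le4\ell$. By compactness, we can choose a nonzero subspace $E$ and a mixture $\Lambda$ on it that minimize $h/n^q$.

Comparing with any mixture on $\mathbb C^d$ and using (4), we get $n^{2-q}/(KN)\le d^{2-q}$. Thus $(d/n)^{2\ell}\le KN\le2^{2\ell}$, which gives $n\ge d/2$. The first item now follows from (4).

The mixtures on $E$ form a convex set, and $\Lambda$ is its element of least Hilbert–Schmidt norm. Hence, for every $k$ and every unit $x$,
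$$
h\le\sum_\alpha\langle\Lambda(P_\alpha),\Lambda_{k,x}(P_\alpha)\rangle=x^\dagger S_kx .
$$
This is the second item.

For the third item, extend a unit vector $v=e_1$ to an orthonormal basis of $E$. Then
$$
v^\dagger\Big(\sum_\alpha s_\alpha^2P_\alpha^2\Big)v=\sum_{\alpha,j}s_\alpha^2|e_j^\dagger P_\alpha e_1|^2=\sum_j\|\Lambda(e_{1j})\|_2^2 .
$$
If $n=1$, this equals $h$ and we are done. Otherwise, restrict $\Lambda$ to $E\cap v^\perp$. By minimality,
$$
h-\sum_j\|\Lambda(e_{1j})\|_2^2\ \ge\ \sum_{i,j\ge2}\|\Lambda(e_{ij})\|_2^2\ \ge\ h\Big(1-\frac1n\Big)^q\ \ge\ h\Big(1-\frac qn\Big).
$$
So the quantity above is at most $qh/n\le4\ell h/n$. ∎

### B.2 Three Estimates

From now on, $E$ and $\Lambda$ are those of Lemma 4.1, and each $V_k$ is restricted to $E\otimes\mathbb C^N$. Define
$$
C_k=\sum_\alpha s_\alpha\,V_k^\dagger G_\alpha V_k\,(P_\alpha\otimes I),
\qquad\text{so that}\qquad \operatorname{tr}_EC_k=S_k .
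$$

**Lemma B.1.** *For every $k$, the following hold.*

1. *For fixed $Z$, the map $A\mapsto F_k(Z,A)$ has Hilbert–Schmidt norm at most $\|Z\|_2$.*
2. *For fixed Hermitian $A$, the map $Z\mapsto F_k(Z,A)$ has Hilbert–Schmidt norm $N\|A\|_2$.*
3. $\|C_k(I\otimes S_k^{-1/2})\|_2^2\le\sqrt{Nh}$.

*Proof.* We have $V_k^\dagger ZV_k=\sum_\alpha P_\alpha\otimes F_k(Z,P_\alpha)$, which gives the first item.

By (3), the second map is the adjoint of $X\mapsto V_k(A\otimes X)V_k^\dagger$. The latter is $\|A\|_2$ times an isometry on a space of dimension $N^2$.

For the third item, (1) gives $\sum_\alpha\Lambda(P_\alpha)\,T\,P_\alpha=J(T)$ for every $T:E\to H$. Therefore
$$
C_k(I\otimes x)=V_k^\dagger J(V_{k,x}),
\qquad
y^\dagger S_kx=\operatorname{tr}\big(V_{k,y}^\dagger J(V_{k,x})\big).
$$
Let $x_1,\dots,x_N$ be an orthonormal eigenbasis of $S_k$, with eigenvalues $\mu_i>0$. The maps $O_i=\mu_i^{-1/2}J^{1/2}(V_{k,x_i})$ are then orthonormal. By Cauchy–Schwarz,
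$$
\|C_k(I\otimes S_k^{-1/2})\|_2^2\le\sum_i\frac{\|J(V_{k,x_i})\|_2^2}{\mu_i}
=\sum_i\operatorname{tr}\big(O_i^\dagger J(O_i)\big)\le\sqrt{N\operatorname{tr}J^2}=\sqrt{Nh}. \qquad∎
$$

### B.3 Proof of Proposition 4.2

We use two absolute constants. We choose $\lambda$ large first, and then $\beta$ large in terms of $\lambda$. Assume $h\ge\beta N\ell^4$.

Let $\mathcal A=\{\alpha:s_\alpha^2>\lambda\ell^4/n\}$ be the set of heavy indices, so that $|\mathcal A|\le hn/(\lambda\ell^4)$. Split the defining sums into their heavy parts (index $0$) and light parts (index $1$):
$$
\Lambda=\Lambda_0+\Lambda_1,\qquad S_k=S_{k,0}+S_{k,1},\qquad C_k=C_{k,0}+C_{k,1}.
$$
Then $\|\Lambda_1\|\le\sqrt{\lambda/n}\,\ell^2$ and $\|\Lambda_1\|_2^2\le h$.

The operator $C_{k,0}$ is the product of the row $(V_k^\dagger G_\alpha V_k)_{\alpha\in\mathcal A}$ and the column $(s_\alpha P_\alpha\otimes I)_{\alpha\in\mathcal A}$. By the third item of Lemma 4.1,
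$$
\|C_{k,0}\|_2\le|\mathcal A|^{1/2}\Big\|\sum_{\alpha\in\mathcal A}s_\alpha^2P_\alpha^2\Big\|^{1/2}\le\frac{2h}{\sqrt\lambda\,\ell}. \tag{5}
$$

**Step 1: the heavy directions.** Let $a^2=160\,\ell^2h/n$, and let $(\xi_\alpha)_{\alpha\in\mathcal A}$ be independent standard real Gaussians. Set
$$
Z_0=a\sum_{\alpha\in\mathcal A}\xi_\alpha G_\alpha,
\qquad
\sigma=I_E+a^{-1}\sum_{\alpha\in\mathcal A}s_\alpha\xi_\alpha P_\alpha .
$$
We claim that, for some $\xi$, we have $\operatorname{tr}\rho Z_0\le0$ and
$$
\tfrac12I\preceq\sigma\preceq\tfrac32I,
\qquad
\|Z_0\|_2\le\frac{40h}{\sqrt\lambda\,\ell},
\qquad
\|F_k(Z_0,\sigma)-S_{k,0}\|\le\frac h4\ \text{ for all }k. \tag{6}
$$
By symmetry, $\operatorname{tr}\rho Z_0\le0$ has probability at least $1/2$. It thus suffices to show that each condition in (6) fails with probability at most $1/10$.

For the first condition, apply (G1). The third item of Lemma 4.1 gives $v\le1/(40\ell)$. The failure probability is at most $2de^{-5\ell}<1/10$.

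For the second, $\mathbb E\|Z_0\|_2^2=a^2|\mathcal A|\le160h^2/(\lambda\ell^2)$, and Markov's inequality applies.

For the third, fix $k$ and a unit vector $x$. By (3),
$$
x^\dagger F_k(Z_0,\sigma)x
=a\sum_{\alpha\in\mathcal A}\xi_\alpha\langle G_\alpha,\Lambda_{k,x}(I_E)\rangle
+\sum_{\alpha,\gamma\in\mathcal A}\xi_\alpha\xi_\gamma\,s_\gamma\langle G_\alpha,\Lambda_{k,x}(P_\gamma)\rangle .
$$
The first term is a centred Gaussian of variance at most $a^2n=160\ell^2h$. The second is a quadratic form whose matrix has trace $x^\dagger S_{k,0}x$. This matrix is a contraction times $\operatorname{diag}(s_\gamma)$. Its operator norm is thus at most $1$, and its Hilbert–Schmidt norm is at most $\sqrt h$.

Apply the Gaussian tail bound and (G2) with $t=10N\ell$. Except with probability $4e^{-t}$,
$$
\big|x^\dagger\big(F_k(Z_0,\sigma)-S_{k,0}\big)x\big|=O\big(\ell\sqrt{hN\ell}+N\ell\big)=O(h/\sqrt\beta).
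$$
A union bound over the $K\le4^\ell$ messages and the set in (G4) gives a failure probability of at most $4\cdot4^\ell\cdot81^Ne^{-10N\ell}<1/10$. For large $\beta$, (G4) then yields the third condition.

Fix $\xi$ as in the claim.

**Step 2: the light directions.** For $A\in L(E)$, write $A^{+}=\sigma^{1/2}A\sigma^{1/2}$ and $A^{-}=\sigma^{-1/2}A\sigma^{-1/2}$. These maps have norms at most $3/2$ and $2$, respectively.

Let $g,g'$ be independent standard complex Gaussian vectors in $E$. Put $w=gg^\dagger-I_E$ and $w'=g'g'^\dagger-I_E$. The entries of $w$ are centred and orthonormal in $L^2$. Hence $\mathbb E\|\phi(w)\|_2^2=\|\phi\|_2^2$ for every linear map $\phi$. Define
$$
u=\sigma^{1/2}g,\qquad Z_1=\Lambda_1\big((w-w')^-\big),\qquad Z=Z_0+Z_1 .
$$

Fix $k$, and let $Q(A,A')=F_k(\Lambda_1(A^-),A'^{+})$. Since $uu^\dagger=\sigma+w^+$,
$$
F_k(Z,uu^\dagger)=F_k(Z_0,\sigma)+F_k(Z_0,w^+)+F_k(Z_1,\sigma)+Q(w,w)-Q(w',w). \tag{7}
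$$
By the first item of Lemma B.1,
$$
\|Q\|_2^2:=\sum_{\alpha,\gamma}\|Q(P_\alpha,P_\gamma)\|_2^2\le\tfrac94\cdot4h=9h .
$$

We expand $Q(w,w)$ by Wick's formula [10, Chapter 3]:
$$
w_{ij}w_{rl}=\delta_{jr}\delta_{il}+\delta_{jr}w_{il}+\delta_{il}w_{rj}+\omega_{ijrl}.
$$
The quartic Wick monomials $\omega_{ijrl}$ satisfy
$$
\mathbb E\,\omega_{ijrl}\overline{\omega_{i'j'r'l'}}
=(\delta_{ii'}\delta_{rr'}+\delta_{ir'}\delta_{ri'})(\delta_{jj'}\delta_{ll'}+\delta_{jl'}\delta_{lj'}).
$$
It follows that
$$
Q(w,w)=\sum_{i,j}Q(e_{ij},e_{ji})+\Gamma+\Gamma^\dagger+\Theta,
\qquad
\Gamma=\sum_{i,j,l}w_{il}\,Q(e_{ij},e_{jl}),
$$
where $\Theta$ has degree four and $\mathbb E\|\Theta\|_2^2\le4\|Q\|_2^2$.

To identify the first sum and $\Gamma$, note that for every $A\in L(E)$,
$$
\sum_{i,j,l}A_{il}\;e_{ij}^-\otimes e_{jl}^+
=\big(\sigma^{-1/2}A\sigma^{1/2}\otimes I\big)\,\mathrm{SWAP}
=\sum_\alpha P_\alpha\otimes P_\alpha\,\sigma^{-1/2}A\sigma^{1/2}.
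$$
Taking $A=I_E$ and $A=w$ gives
$$
\sum_{i,j}Q(e_{ij},e_{ji})=S_{k,1},
\qquad
\Gamma=\operatorname{tr}_E\!\big(C_{k,1}\,(\sigma^{-1/2}w\sigma^{1/2}\otimes I)\big).
$$
Thus (7) becomes
$$
F_k(Z,uu^\dagger)=S_k+\big(F_k(Z_0,\sigma)-S_{k,0}\big)+f_k+f_k', \tag{8}
$$
where
$$
f_k=F_k(Z_0,w^+)+F_k(Z_1,\sigma)+\Gamma+\Gamma^\dagger,
\qquad
f_k'=\Theta-Q(w',w).
$$
These are Hermitian polynomials in the real and imaginary parts of $g$ and $g'$, of degrees at most $2$ and $4$.

**Step 3: the error terms.** For a random matrix $Y$, put
$$
[Y]=\big(\mathbb E\,\|S_k^{-1/2}\,Y\,S_k^{-1/2}\|_2^2\big)^{1/2}.
$$
Since $S_k\succeq hI$, this is at most $(\mathbb E\|Y\|_2^2)^{1/2}/h$. We bound each term in turn.

By (6) and the first item of Lemma B.1,
$$
[F_k(Z_0,w^+)]\le\frac32\cdot\frac{\|Z_0\|_2}h\le\frac{60}{\sqrt\lambda\,\ell}.
$$
By the second item, together with $\|\sigma\|_2\le\frac32\sqrt n$,
$$
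[F_k(Z_1,\sigma)]\le\frac{\sqrt2\cdot2\|\Lambda_1\|\cdot N\|\sigma\|_2}h\le\frac{5\sqrt\lambda}{\beta\ell^2}.
$$
For $\Gamma$, we use $\|\sigma^{1/2}\|\,\|\sigma^{-1/2}\|\le\sqrt3$ and $C_{k,1}=C_k-C_{k,0}$. By the third item and (5),
$$
[\Gamma^\dagger]=[\Gamma]\le\sqrt3\left(\frac{(Nh)^{1/4}}{\sqrt h}+\frac{\|C_{k,0}\|_2}h\right)
\le\frac{\sqrt3}\ell\left(\beta^{-1/4}+\frac2{\sqrt\lambda}\right).
$$
Finally, $\mathbb E\|Q(w',w)\|_2^2=\|Q\|_2^2$ by independence. Hence
$$
[f_k']\le\frac{3\|Q\|_2}h\le\frac9{\sqrt\beta\,\ell^2}.
$$
We can therefore choose $\lambda$ and then $\beta$ so that, for every $k$,
$$
[f_k]\le\frac1{240\,\ell},\qquad[f_k']\le\frac1{240\,\ell^2}.
$$

Apply (G3) with $p=2\ell+3\le5\ell$. Except with probability $2K\cdot2^{-p}\le1/4$, for all $k$ we have
$$
\big\|S_k^{-1/2}(f_k+f_k')S_k^{-1/2}\big\|\le\frac{10}{240}+\frac{50}{240}=\frac14 .
$$
On this event, (6) and (8) give $F_k(Z,uu^\dagger)\succeq S_k/2\succ0$ for all $k$.

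Exchanging $g$ and $g'$ negates $Z_1$, so $\operatorname{tr}\rho Z_1\le0$ has probability at least $1/2$. The two events therefore intersect. Any outcome in their intersection gives a test $(u,Z)$. ∎

## C Proofs of Section 5

Throughout this appendix, $b$ is large and $t=\lceil\sqrt b\rceil$. All implied constants are absolute.

**Lemma C.1.** *There are $L=O(b\log b)$ and $T:\mathbb C^b\otimes\mathbb C^L\to\mathbb C^t$, with $TT^\dagger=I$, that have the following property. For every density operator $\sigma$ and every $\tau\in\mathrm{Herm}(\mathbb C^t)$, there is a Hermitian $X$ with $T(\sigma\otimes X)T^\dagger=\tau$ and $\|X\|\le b^{O(1)}\|\tau\|$.*

*Proof.* Draw $f$ uniformly from $\{\pm1\}^b$. Independently, draw $a\in\mathbb C^t$ with independent real and imaginary parts, uniform in $\{-1,0,1\}$. Fix a unit vector $v\in\mathbb C^b$ and a Hermitian $Y$ with $\|Y\|_2=1$.

Some coordinate of $v$ has modulus at least $b^{-1/2}$. Conditioning on the other signs gives $|f^\dagger v|^2\ge1/b$ with probability at least $1/2$.

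The real quadratic form $a^\dagger Ya$ has a coefficient of modulus at least $1/t$. Condition on all variables outside the corresponding monomial, and take a second difference in the remaining one or two. This gives $|a^\dagger Ya|\ge1/(2t)$ with probability at least $1/9$.

Thus $|f^\dagger v|^2|a^\dagger Ya|\ge1/(2bt)$ with probability at least $1/18$. This function of $(v,Y)$ is $b^{O(1)}$-Lipschitz on a product of spheres of dimension $O(b)$. A net of sufficient inverse-polynomial precision has size $2^{O(b\log b)}$. By a union bound, there are $L=O(b\log b)$ pairs $(f_z,a_z)$ such that
$$
\max_z|f_z^\dagger v|^2\,|a_z^\dagger Ya_z|\ge\frac1{4bt}\qquad\text{for all such }v\text{ and }Y. \tag{9}
$$

Define $T_0(v\otimes e_z)=(f_z^\dagger v)\,a_z$. For $x\in\mathbb R^L$,
$$
T_0(\sigma\otimes\operatorname{diag}x)T_0^\dagger=\sum_zx_z\,(f_z^\dagger\sigma f_z)\,a_za_z^\dagger .
$$
A top unit eigenvector $v$ of $\sigma$ satisfies $\sigma\succeq vv^\dagger/b$. By (9), the adjoint of the displayed map of $x$ is bounded below by $1/(4b^2t)$. The map is therefore onto $\mathrm{Herm}(\mathbb C^t)$, with a right inverse of norm at most $4b^2t$.

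In particular, $M=T_0T_0^\dagger=b\sum_za_za_z^\dagger$ is invertible, and $\|M\|\le2btL$. Take $T=M^{-1/2}T_0$, and apply the right inverse to $M^{1/2}\tau M^{1/2}$. ∎

**Lemma C.2.** *There are $K_1=O(b^{3/2}\log b)$ isometries $V:\mathbb C^b\otimes F_V\to H_1$, with $\dim H_1=b^{O(1)}$, and a bound $1\le\nu\le b^{O(1)}$, that have the following property. For every density operator $\sigma$ there are Hermitian $X_V$ with $\|X_V\|\le\nu$ and $\sum_VV(\sigma\otimes X_V)V^\dagger=I$.*

*Proof.* Let $m=\lceil bL/t\rceil+1$ and $H_1=\mathbb C^m\otimes\mathbb C^t$. Let $\iota_y(v)=e_y\otimes v$, and let $\pi$ be the cyclic shift of $\mathbb C^t$. Consider the $m$ pairs of embeddings
$$
(\iota_1,\iota_2),\ \dots,\ (\iota_1,\iota_m),\ (\iota_1,\iota_2\pi).
$$

For each pair $(\iota,\iota')$, choose a partial isometry $W$ with initial space $\ker T$ and range orthogonal to the ranges of $\iota$ and $\iota'$. This is possible because $bL-t\le mt-2t$. The four maps $W\pm\iota T$ and $W\pm\iota'T$ are isometries. For $A=\sigma\otimes X$ and $\tau=TAT^\dagger$,
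$$
\frac12\sum_\pm\Big((W\pm\iota T)A(W\pm\iota T)^\dagger-(W\pm\iota'T)A(W\pm\iota'T)^\dagger\Big)
=\iota\tau\iota^\dagger-\iota'\tau\iota'^\dagger .
$$
By Lemma C.1, $\tau$ can be any real diagonal matrix.

The edges $\{\iota e_i,\iota'e_i\}$, taken over all pairs and all $i$, form a connected graph on the basis vectors of $H_1$. Routing along a spanning tree writes every traceless real diagonal matrix $\Delta$ as a sum of the displayed differences, with $\|\tau\|\le\operatorname{tr}|\Delta|$ for each pair.

Finally, add $b$ isometries with one-dimensional $F_V$. They are the powers of the diagonal matrix of $b$-th roots of unity, followed by a fixed coordinate embedding of $\mathbb C^b$ into $H_1$. With the coefficients $X_V=mt/b$, their contribution is a nonnegative diagonal matrix of trace $mt$.

The difference between $I$ and this matrix is a traceless diagonal $\Delta$ with $\operatorname{tr}|\Delta|\le2mt$. It is covered by the previous paragraph. We have used $K_1=b+4m$ isometries. ∎

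### C.1 Proof of Proposition 5.1

Apply Theorem 2.1 with $\varepsilon=b^{-1/4}$, so that $K_0=O(b^{3/2}\log b)$. Given $\sigma$, put
$$
\Sigma=\frac b{(1+\varepsilon)K_0}\sum_jU_j\sigma U_j^\dagger,\qquad G=I-\Sigma .
$$
Then $0\preceq G\preceq2\varepsilon I$. Since $\nu K_1=b^{O(1)}$, there is an absolute constant $r$ with $(2\varepsilon)^r\le1/(2\nu K_1)$ for all large $b$. Let $H=H_1\otimes(\mathbb C^b)^{\otimes r}$.

The first family consists of the maps $V\otimes I$, with $V$ from Lemma C.2. Use the coefficients
$$
X_V'=X_V\otimes G^{\otimes r}+K_1^{-1}\,I\otimes(I-G^{\otimes r}).
$$
These are positive semidefinite. Indeed, on an eigenspace of $G^{\otimes r}$ with eigenvalue $\gamma\le1/(2\nu K_1)$, they are bounded below by $-\nu\gamma+(1-\gamma)/K_1\ge0$. Their total contribution is
$$
I\otimes G^{\otimes r}+A\otimes(I-G^{\otimes r}),
\qquad
A=K_1^{-1}\sum_VV(\sigma\otimes I)V^\dagger\preceq I .
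$$

The second family consists of $rK_0$ unitaries, indexed by $(i,j)$. Each applies $U_j$ to the input and places the result in the $i$-th factor $\mathbb C^b$ of $H$. The other factors form its space $F_V$. The identity
$$
(I-A)\otimes(I-G^{\otimes r})=\sum_{i=1}^r(I-A)\otimes G^{\otimes(i-1)}\otimes\Sigma\otimes I^{\otimes(r-i)}
$$
writes its left-hand side as a contribution of this family, with positive semidefinite coefficients.

The two contributions add up to $I$, and the number of isometries is $K_1+rK_0$. ∎

### C.2 Proof of Theorem 5.2

Let $s=\lceil d/b\rceil\le2d/b$, and embed $\mathbb C^d$ in $\mathbb C^b\otimes\mathbb C^s$. Given $\psi$, let $\sigma$ be its reduced state on $\mathbb C^b$. Take the isometries $V$ and coefficients $X_V$ of Proposition 5.1. The $s^2$ Weyl operators $P$ on $\mathbb C^s$ satisfy
$$
\sum_P(I\otimes P)\,\psi\psi^\dagger\,(I\otimes P)^\dagger=s\,\sigma\otimes I .
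$$

Put $D=s\dim H$. Reordering the tensor factors in the evident way, define
$$
Y_{V,P}=\frac1{sD}\,(V\otimes P)(\psi\psi^\dagger\otimes X_V)(V\otimes P)^\dagger\succeq0 .
$$
These operators sum to $I/D$ on $H\otimes\mathbb C^s$.

Alice and Bob share a maximally entangled state of rank $D$. Alice measures the POVM $\{D\,Y_{V,P}^T\}$, where the transpose is taken in the Schmidt basis. On outcome $(V,P)$, Bob's unnormalized state is $Y_{V,P}$. He inverts $V\otimes P$ on its range and discards $F_V$, obtaining exactly $\psi$.

Finally, $D\le b^{O(1)}d$, and the number of messages is $O(s^2b^{3/2}\log b)=O(d^2\log b/\sqrt b)$. ∎
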